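\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\DR}{\mathrm{DR}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\title{Mumford--Griffiths invariants without mixed Hodge modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

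\begin{abstract}
Lewis and S.~Saito gave conditions on a complex projective manifold under
which the map from a graded piece of its Chow group to the space of
Mumford--Griffiths invariants has a large image, and conditions under which
it has an uncountable kernel. We give short proofs of both results. For the
kernel, an induction along a flag of hyperplane sections, carried out in
singular cohomology, replaces the theory of arithmetic mixed Hodge modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $d$, and let
$\CH^r(X)$ be its Chow group with rational coefficients. Since Mumford's
paper \cite{Mu} it has been known that the cycle class and the Abel--Jacobi
map can miss most of this group. To study the remainder, Lewis and S.~Saito
\cite{LS} work with Saito's filtration $F_B^\bullet$ and with the maps
\[
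\phi_X^{r,\nu}:F_B^\nu\CH^r(X)\to\nabla J^{r,\nu}(X),\qquad
\phi_{X,\DR}^{r,\nu}:F_B^\nu\CH^r(X)\to\nabla DR^{r,\nu}(X),
\]
which assign to a cycle its Mumford--Griffiths invariant and its de Rham
invariant. Both vanish on $F_B^{\nu+1}$, and the second factors through the
first. The definitions are recalled in \S2 and \S3.

We reprove the three main theorems of \cite{LS}. Write $C(X)$ for the
statement that the K\"unneth components of the diagonal of $X$ are algebraic.
The first two theorems concern the image.

\begin{theorem}\label{zero}
Suppose that $H^0(X,\Omega_X^\nu)\ne0$ for some $\nu\ge2$. If $\nu>2$,
suppose also that there is a dominant rational map $W\dashrightarrow X$ from a
smooth projective variety satisfying $C(W)$. Then for every countable family
of morphisms $f_i:Y_i\to X$ from smooth proper varieties of dimension
less than $\nu$,
\[
F_B^\nu\CH_0(X)\not\subset\sum_i f_{i*}\CH_0(Y_i)+\ker\phi_{X,\DR}^{d,\nu}.
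\]
\end{theorem}

\begin{theorem}\label{hyp}
Let $X\subset\PP^{d+1}$ be a general hypersurface of degree $e\ge3$. Set
$m=\lfloor(d+1)/e\rfloor$, $r=d-m$, $\nu=d-2m$, and suppose that
\[
m\ge1,\qquad \nu\ge2,\qquad m(d+2-m)+1\ge\binom{e+m}{m}.
\]
Let $A^r(X)\subset\CH^r(X)$ be the group of algebraically trivial classes.
Then for every countable family of morphisms $f_i:Y_i\to X$ from smooth proper
varieties of dimension less than $m+\nu$,
\[
A^r(X)\not\subset\sum_i f_{i*}\CH_m(Y_i)+\ker\phi_{X,\DR}^{r,\nu}.
\]
\end{theorem}

The third concerns the kernel. Let $\Gamma$ be a smooth projective curve over
$\Qb$, let $S$ be a smooth complex projective variety, and let
$\xi\in\CH^r(\Gamma_\CC\times S\times X)$. Consider the composite
\[
H^1(\Gamma_\CC)\otimes H^{2\dim S-\nu+1}(S)\xrightarrow{\ \xi_*\ }
H^{2r-\nu}(X)\longrightarrow H^{r-\nu,r}(X),
\]
in which the second arrow is the Hodge projection. As $\Gamma,S,\xi$ vary, the
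images span a complex subspace $H_{\Qb}^{r-\nu,r}(X)$.

\begin{theorem}\label{ker}
Suppose that $C(X)$ holds, that $\nu\ge2$, and that
$H_{\Qb}^{r-\nu,r}(X)\ne0$. Then the kernel of
$\phi_X^{r,\nu}:\Gr_{F_B}^\nu\CH^r(X)\to\nabla J^{r,\nu}(X)$ is uncountable.
\end{theorem}

\begin{remarks}
(1) Theorems \ref{zero} and \ref{hyp} contain Theorems 0.2 and 0.3 of
\cite{LS}. In the former, $C(W)$ takes the place of the Lefschetz standard
conjecture $B(W)$, which implies it. We also prove the general criterion
behind them, Theorem 4.2 of \cite{LS}.

(2) Theorem \ref{ker} contains Theorem 0.4 of \cite{LS}, where $X$ and $S$ are
defined over $\Qb$, and all three parts of Theorem 7.2 there. Part (iii) of that
theorem is stated under a conjecture, which M.~Saito \cite{MSa} removed by
means of the decomposition theorem for filtered $D$-modules. We need neither
the conjecture nor its solution.
\end{remarks}

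The cycles that prove Theorem \ref{ker} are those of \cite{LS}. They have the
form $\xi_*(a\times s)$, where $a$ is a divisor of degree zero defined over
$\Qb$ and $s$ is a generic point of $S$. Such products go back to Nori, and
were studied by Asakura \cite{As}, Rosenschon and M.~Saito \cite{RS}, and Kerr
\cite{Ke1,Ke2}. They are detected by the Abel--Jacobi class of the family
obtained by moving $s$.

The hard point is that the cycle must survive modulo $F_B^{\nu+1}$. The
definition of this subgroup involves arbitrary auxiliary varieties, which move
with $s$ even though $X$ does not. In \cite{LS} they are handled by the Leray
spectral sequence for extensions of arithmetic mixed Hodge modules. Kerr works
with the Leray filtration on absolute Hodge cohomology constructed by Lewis
\cite{Le2}. We use neither construction. Proposition \ref{key} proves the one
consequence that is needed, from Deligne's mixed Hodge structures and the
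Lefschetz theorem for affine varieties. Its proof is the main contribution of
this note. The idea of reading a Leray filtration from a flag of subvarieties
comes from Beilinson, Nori, Arapura \cite{A}, and de Cataldo and Migliorini
\cite{dCM}.

Several other steps of \cite{LS} are not needed here. The invariants of our
cycles vanish because the arithmetic class of $a$ is already zero, so there is
no comparison between Betti and Mumford--Griffiths invariants. A power of one
correspondence replaces the lifting of Chow--K\"unneth projectors.
Uncountability comes from the choice of a generic point, without Chow varieties
or Lemma 7.4 of \cite{LS}, whose proof is omitted there. We do keep, in a
shorter form, the weight argument of \cite[Sublemma 7.3.2]{LS} and
\cite[\S12]{Ke1}; it is Lemma \ref{inj} below.

For the image the simplification is smaller. We use the pairing of
\cite[\S4]{LS}, which descends from the arguments of Mumford, Salberger,
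S.~Saito \cite{Sa1} and Srinivas \cite{Sr}. Evaluating it directly on complex
cycles removes the descent to a function field, and Lemma \ref{power} removes
the appeal to \cite[Theorem 6.2]{Sa1}. The geometric input for hypersurfaces
is the same as in \cite{LS}.

\section{Notation}

\noindent(i) Varieties are irreducible, and complex unless another field is
named. Chow groups and singular cohomology have rational coefficients. For
$\zeta\in\CH^r(S\times X)$ and $s\in S(\CC)$, we write $\zeta(s)\in\CH^r(X)$
for the restriction to $\{s\}\times X$.

\medskip\noindent(ii) If $S=S_0\times_k\CC$ for an algebraically closed field
$k\subset\CC$, a point of $S(\CC)$ is \emph{$k$-generic} if it lies over the
generic point of $S_0$. Such points exist when $k$ is countable. Any countable
collection of varieties, morphisms and cycles is defined over a countable
algebraically closed field. The field $\CC$ is the filtered union of its
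smooth finitely generated $k$-subalgebras.

\medskip\noindent(iii) A \emph{Hodge class} in a rational mixed Hodge structure
$E$ is an element of $E\cap F^0W_0E_\CC$, that is, a morphism $\QQ(0)\to E$.
We put $J(E)=\Ext^1_{\mathrm{MHS}}(\QQ(0),E)$. The functors
$E\mapsto F^0W_0E_\CC$ and $E\mapsto\Gr^W_0E$ are exact. For a smooth variety
$U$, the Hodge types $(p,q)$ occurring in $H^n(U)$ satisfy $p,q\le n$. See
\cite{De}.

\section{Chains of correspondences}

Unwinding the recursion in \cite[Definition 2.4]{LS}, which is taken from
\cite{Sa2}, gives the following description of the filtration.

\begin{definition}
A \emph{chain of length $\nu$} consists of smooth projective varieties
$V_0,\dots,V_\nu$, classes $z_p\in\CH^{r_p}(V_p)$, and correspondences
$\gamma_p$ from $V_p$ to $V_{p+1}$, such that
\[
z_{p+1}=\gamma_{p*}z_p,\qquad \gamma_{p*}H^{2r_p-p}(V_p)=0\qquad(0\le p<\nu).
\]
Its \emph{end} is $z_\nu$. The subgroup $F_B^\nu\CH^r(X)$ consists of the finite
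sums of ends of such chains with $V_\nu=X$ and $r_\nu=r$. A \emph{chain over} a
smooth variety $U$ is defined in the same way, with $V_p$ smooth and
projective over $U$, with $\gamma_p$ a class on $V_p\times_UV_{p+1}$, and with
the vanishing imposed on each fibre.
\end{definition}

Correspondences preserve $F_B^\nu$, since they can be composed with the last
member of a chain.

\begin{lemma}\label{power}
If $\pi\in\CH^d(X\times X)$ annihilates $H^{2r-p}(X)$ for $0\le p<\nu$, then
its $\nu$-fold composite $\pi^\nu$ maps $\CH^r(X)$ into $F_B^\nu\CH^r(X)$.
\end{lemma}

\begin{proof}
Take $V_p=X$ and $\gamma_p=\pi$ for all $p$.
\end{proof}

\begin{lemma}\label{spread}
Let $S$ and $X$ be smooth projective and let $\zeta\in\CH^r(S\times X)$, all
defined over an algebraically closed field $k\subset\CC$. Suppose that
$\zeta(s)\in F_B^\mu\CH^r(X)$ for a $k$-generic point $s$. Then there is a
dominant morphism $U\to S$, with $U$ smooth affine and $\dim U=\dim S$, such
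that the pull-back of $\zeta$ to $U\times X$ is a sum of ends of chains of
length $\mu$ over $U$.
\end{lemma}

\begin{proof}
Write $\zeta(s)$ as a sum of ends of chains. The point $s$, the chains and the
rational equivalences involved all descend to $T=\Spec R$, for some smooth
finitely generated $k$-subalgebra $R\subset\CC$. The resulting morphism
$T_\CC\to S$ is dominant because $s$ is generic. Each vanishing condition
concerns a morphism of local systems on the connected manifold $T(\CC)$. It
holds at the point given by $R\subset\CC$, and hence everywhere. Now choose a
closed point of the generic fibre of $T_\CC\to S$, and restrict everything to a
smooth affine dense open subset $U$ of its closure.
\end{proof}

\section{The arithmetic cycle class}

Let $k\subset\CC$ be a subfield. Taking the de Rham class of a spread of a cycle
over $k$, and passing to the limit, gives a map
\[
c_k:\CH^r(X)\longrightarrow\HH^{2r}(X,\Omega_{X/k}^{\ge r}).
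\]
It is compatible with pull-backs, products and push-forwards, and thus with
correspondences \cite{EZ,EP}. Let $c_{k,\DR}$ be its composite with the map to
$\HH^{2r}(X,\Omega^\bullet_{X/k})$.

The subcomplexes of $\Omega^\bullet_{X/k}$ generated by $\Omega^p_{\CC/k}$
induce a filtration $L^p$ on both hypercohomology groups. In each case
$\Gr_L^p$ is a subquotient of
$\Omega^p_{\CC/k}\otimes H_{\DR}^{2r-p}(X/\CC)$, on which correspondences act
through the second factor. Induction along a chain therefore gives
$c_k(F_B^\nu)\subset L^\nu$. By definition
\[
\nabla J^{r,\nu}(X)=\Gr_L^\nu\HH^{2r}(X,\Omega^{\ge r}_{X/\Qb}),\qquad
\nabla DR^{r,\nu}(X)=\Gr_L^\nu\HH^{2r}(X,\Omega^\bullet_{X/\Qb}),
\]
and $\phi_X^{r,\nu}$, $\phi_{X,\DR}^{r,\nu}$ are induced by $c_{\Qb}$,
$c_{\Qb,\DR}$. Put $F^p_{\DR/k}=c_{k,\DR}^{-1}(L^p)\subset\CH^r(X)$. This group
increases with $k$, and
$\ker\phi^{r,\nu}_{X,\DR}\subset F^{\nu+1}_{\DR/\Qb}$.

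\begin{lemma}\label{vanish}
Let $a$ be a divisor of degree zero on a smooth projective curve $\Gamma$ over
$\Qb$. Then $c_{\Qb}(\gamma_*a)=0$ for every
$\gamma\in\CH^r(\Gamma_\CC\times X)$.
\end{lemma}

\begin{proof}
The class $c_{\Qb}(a)$ on $\Gamma_\CC$ is the pull-back of the class of $a$ in
$\HH^2(\Gamma,\Omega^{\ge1}_{\Gamma/\Qb})=H^1(\Gamma,\Omega^1_{\Gamma/\Qb})=\Qb$,
which is $\deg a=0$. Hence $c_{\Qb}(\gamma_*a)=\gamma_*c_{\Qb}(a)=0$.
\end{proof}

\section{Detecting classes with holomorphic forms}

The following standard fact is used both here and in \S6.

\begin{lemma}\label{forms}
Let $T\to W$ be a dominant morphism of smooth varieties, with $W$ projective.
Then $H^0(W,\Omega^j_W)\to H^j(T,\CC)$ is injective.
\end{lemma}

\begin{proof}
Extend the morphism to a smooth compactification $\overline T$ with normal
crossing boundary $D$. A nonzero form pulls back to a nonzero element of
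$H^0(\overline T,\Omega^j(\log D))$, and this space injects into $H^j(T,\CC)$
by \cite[II, 3.2.13]{De}.
\end{proof}

\begin{theorem}\label{image}
Let $W$ and $X$ be smooth projective, $\gamma\in\CH^r(W\times X)$, $m=d-r$ and
$\nu\ge1$. Suppose that the image of
$\gamma^*:H^{2m+\nu}(X,\CC)\to H^\nu(W,\CC)$ is not contained in $F^1$. Let
$k\subset\CC$ be a countable field, and let $f_i:Y_i\to X$ be countably many
morphisms from smooth proper varieties of dimension less than $m+\nu$. Then
there are $w,w_0\in W(\CC)$ such that
\[
\gamma(w)-\gamma(w_0)\notin\sum_if_{i*}\CH_m(Y_i)+F^{\nu+1}_{\DR/k}.
\]
\end{theorem}

Since $\gamma^*$ is a morphism of Hodge structures of type $(-m,-m)$, complex
conjugation shows that the hypothesis is equivalent to
$\gamma^*H^{m+\nu,m}(X)\ne0$.

\begin{proof}
By Chow's lemma and resolution of singularities we may take the $Y_i$
projective. Enlarge $k$ so that it is algebraically closed and all the data are
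defined over it. For a smooth projective $V=V_0\times_k\CC$ we have
$\Omega^\bullet_{V/k}=\Omega^\bullet_{\CC/k}\otimes_k\Omega^\bullet_{V_0/k}$,
and therefore
\[
\HH^\bullet(V,\Omega^\bullet_{V/k})=
H^\bullet_{\DR}(\CC/k)\otimes_kH^\bullet_{\DR}(V_0/k).
\]
Here $L^p$ is the part whose first factor has degree at least $p$. For
$z\in\CH_j(V)$ and $\beta\in H_{\DR}^{2j+\nu}(V_0/k)$, apply the trace on the
second factor to define
\[
\langle z,\beta\rangle=\int_Vc_{k,\DR}(z)\cup\beta\ \in H^\nu_{\DR}(\CC/k).
\]
This vanishes for $z\in F^{\nu+1}_{\DR/k}$. The projection formula gives
$\langle\delta_*z,\beta\rangle=\langle z,\delta^*\beta\rangle$ for a
correspondence $\delta$ defined over $k$, and
$\langle[v],\beta\rangle=v^*\beta$ for a point $v:\Spec\CC\to V_0$.

The Hodge filtration is defined over $k$, so there is
$\beta\in F^{m+\nu}H^{2m+\nu}_{\DR}(X_0/k)$ for which
$\alpha=\gamma^*\beta\in H^0(W_0,\Omega^\nu)$ is nonzero. We have
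$f_i^*\beta=0$ because $\dim Y_i<m+\nu$. Thus $\langle\,\cdot\,,\beta\rangle$
annihilates the subgroup in the statement. Take $w_0\in W_0(k)$ and let $w$ be
$k$-generic. Then
\[
\langle\gamma(w)-\gamma(w_0),\beta\rangle=w^*\alpha-w_0^*\alpha=w^*\alpha .
\]
The group $H^\nu_{\DR}(\CC/k)$ is the direct limit of the groups
$H^\nu_{\DR}(T/k)$, where $T=\Spec R$ and $R\subset\CC$ runs over the smooth
finitely generated $k$-algebras over which $w$ is defined. Each $T$ dominates
$W_0$, so $w^*\alpha\ne0$ by Lemma \ref{forms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
If $\nu=2$, take $W=X$. Put $b=\dim W$. There is a self-correspondence $\pi$ of
$W$ that annihilates $H^{2b-p}(W)$ for $0\le p<\nu$ and is the identity on
$H^{2b-\nu}(W)$. For $\nu>2$ this follows from $C(W)$. For $\nu=2$, subtract
from the diagonal the K\"unneth projectors of degrees $2b$ and $2b-1$, which
are always algebraic \cite{Mur}.

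Let $G$ be the closure of the graph of $W\dashrightarrow X$, and put
$\gamma=G\circ\pi^\nu$. By Lemma \ref{power}, every $\gamma(w)$ lies in
$F_B^\nu\CH_0(X)$. By duality $\pi^*$ is the identity on $H^\nu(W)$, so on
$H^{\nu,0}(X)$ the map $\gamma^*$ is the pull-back of forms, which is injective.
Apply Theorem \ref{image} with $k=\Qb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Under the stated hypotheses, Lewis \cite{Le1} constructs a family $\gamma$ of
$m$-planes in $X$, parametrized by a smooth projective $W$ of dimension $\nu$,
whose cylinder map $H^\nu(W)\to H^d(X)$ is onto. Dually, $\gamma^*$ is
injective on $H^d(X)$. By \cite{Gri}, $H^{d-m,m}(X)$ is the part of degree
$t=(m+1)e-d-2$ of the Jacobian ring of $X$. That ring is nonzero in all degrees
from $0$ to $(d+2)(e-2)$, and $0\le t\le e-1$. Hence
$\gamma^*H^{m+\nu,m}(X)\ne0$, and Theorem \ref{image} applies to a component
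of $W$.
\end{proof}

\section{Abel--Jacobi classes over an affine base}

Let $Y$ be smooth and quasiprojective, and let $Z\subset Y$ be closed of
codimension at least $r$. Then $H^i_Z(Y)=0$ for $i<2r$, and $H^{2r}_Z(Y)(r)$ is
the space of cycles of codimension $r$ supported on $Z$. All its elements are
Hodge classes. There is an exact sequence of mixed Hodge structures
\begin{equation}\label{loc}
0\to H^{2r-1}(Y)(r)\to H^{2r-1}(Y\setminus Z)(r)\xrightarrow{\ \res\ }
H^{2r}_Z(Y)(r)\to H^{2r}(Y)(r).
\end{equation}
A homologically trivial cycle $z$ supported on $Z$ gives, by pull-back, an
extension class
\[
\AJ(z)\in J\bigl(H^{2r-1}(Y)(r)\bigr).
\]
This class is additive in $z$, depends only on the rational equivalence class of
$z$, and commutes with pull-back. For projective $Y$ it is Griffiths'
Abel--Jacobi invariant, which commutes with correspondences. See
\cite[\S9]{Ja} and \cite[\S7]{EV}. Call $z$ \emph{Abel--Jacobi trivial} if it is
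homologically trivial and $\AJ(z)=0$. By \eqref{loc}, this means exactly that
$z$ is the residue of a Hodge class.

\begin{proposition}\label{key}
Let $U$ be a smooth affine variety of dimension $n\ge1$. The end of a chain of
length $n+2$ over $U$ is Abel--Jacobi trivial over a dense open subset of $U$.
\end{proposition}

\begin{proof}
\emph{Step 1: Supports.} Work first over the function field of $U$. Represent
$z_0$ by a cycle with support $Z_0$. Suppose that $z_p$ has been represented on
a closed set $Z_p$ of codimension at least $r_p$. By Chow's moving lemma we may
assume that $\gamma_p$ meets $Z_p\times V_{p+1}$ properly. The projection
$Z_{p+1}\subset V_{p+1}$ of this intersection has codimension at least
$r_{p+1}$, and it supports the cycle $z_{p+1}=\gamma_{p*}z_p$. Resolving the
components of $\gamma_p$, we can write
\begin{equation}\label{gh}
\gamma_{p*}=\sum_in_i\,h_{i*}g_i^*,\qquad
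V_p\xleftarrow{\ g_i\ }T_i\xrightarrow{\ h_i\ }V_{p+1},\qquad
g_i^{-1}(Z_p)\subset h_i^{-1}(Z_{p+1}),
\end{equation}
with $n_i\in\QQ$. Shrink $U$, keeping it affine, so that all this holds over
$U$, the $T_i$ are smooth and projective over $U$, and each pair $(V_p,Z_p)$ is
topologically locally trivial over $U$. The last condition holds on a dense
Zariski open set by \cite{Ve}.

Put $V_p^\circ=V_p\setminus Z_p$. From now on, all cohomology groups attached
to $V_p$ carry the Tate twist $(r_p)$, which we do not write.

\medskip
\emph{Step 2: A flag.} Embed $U$ as a closed subvariety of an affine space, and
cut it by successive general hyperplanes:
\[
U=U_n\supset U_{n-1}\supset\dots\supset U_0\supset U_{-1}=\emptyset .
\]
For $j\ge0$, $U_j$ is nonempty, smooth and affine of dimension $j$, and it is
connected if $j\ge1$. It has the homotopy type of a CW complex of dimension at
most $j$, by the theorem of Andreotti and Frankel. The pair $(U_j,U_{j-1})$ is
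$(j-1)$-connected, by the Lefschetz theorem for a general hyperplane section of
a smooth quasiprojective variety \cite{HL,GM}. So the cohomology of this pair,
with coefficients in any local system, is concentrated in degree $j$. For a
smooth projective $f:V\to U$, write $V|U_j=f^{-1}(U_j)$. The Leray spectral
sequence of the pair has a single column, and gives
\begin{equation}\label{cell}
H^i(V|U_j,\,V|U_{j-1})=H^j(U_j,U_{j-1};R^{i-j}f_*\QQ).
\end{equation}

By the inclusion in \eqref{gh}, the operator $\sum n_ih_{i*}g_i^*$ maps the
cohomology of $V_p$, of $V_p^\circ$, and of $V_p$ with supports in $Z_p$ to the
corresponding groups for $V_{p+1}$. The same is true over each $U_j$ and over
each pair $(U_j,U_{j-1})$. These maps commute with residues, restrictions and
coboundaries. Indeed, pull-backs and Gysin maps come from morphisms of
complexes of sheaves, and they commute with restriction to $U_j$ because
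$V_p$, $T_i$ and $V_{p+1}$ are smooth over $U$. On $H^\bullet(V_p^\circ|U_j)$
the operator is a morphism of mixed Hodge structures. On cohomology with
supports it sends $z_p$ to $z_{p+1}$ \cite[Chapter 19]{Fu}. Since $\gamma_p$
annihilates the local system $R^{2r_p-p}f_*\QQ$, formula \eqref{cell} shows
that
\begin{align}
\gamma_{p*}\,H^{2r_p-1}(V_p|U_{p-1},\,V_p|U_{p-2})&=0
 &&(1\le p\le n+1),\label{one}\\
\gamma_{p*}\,H^{2r_p}(V_p|U_p,\,V_p|U_{p-1})&=0
 &&(0\le p\le n).\label{two}
\end{align}

\medskip
\emph{Step 3: Induction.} We prove the following for $1\le p\le n+1$.

\smallskip
\noindent$(*_p)$ \emph{There is a rational class
$u\in H^{2r_p-1}(V_p^\circ|U_{p-1})$ whose residue is $z_p|U_{p-1}$ and whose
restriction over $U_{p-2}$ is a Hodge class.}
\smallskip

By \eqref{two} with $p=0$, the cycle $z_1|U_0$ is homologically trivial. This
gives $(*_1)$, the condition over $U_{-1}$ being empty. Now let $u$ be as in
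$(*_p)$, and drop the index $p$ from $V_p,Z_p,z_p,r_p,\gamma_p$.

\smallskip
(a) \emph{The class $\gamma_*u$ is a Hodge class.} Residue and restriction
define a morphism of mixed Hodge structures
\[
H^{2r-1}(V^\circ|U_{p-1})\longrightarrow
H^{2r}_Z(V|U_{p-1})\oplus H^{2r-1}(V^\circ|U_{p-2}),
\]
which sends $u$ to a Hodge class. Since $F^0W_0$ is exact, some complex class
$v\in F^0W_0$ has the same image as $u$. By \eqref{loc}, $u-v$ comes from a
class in $H^{2r-1}(V|U_{p-1},\CC)$. That class vanishes on $V|U_{p-2}$, by the
injectivity in \eqref{loc}, so it comes from the relative group in \eqref{one}.
Therefore $\gamma_*u=\gamma_*v$. The left side is rational and the right side
lies in $F^0W_0$.

\smallskip
(b) \emph{If $p\le n$, then $\gamma_*u$ extends over $U_p$.} Consider the
coboundary
\[
\delta u\in H^{2r}(V^\circ|U_p,\,V^\circ|U_{p-1}).
\]
Its residue is $\pm\delta(z|U_{p-1})$, which is zero because $z|U_{p-1}$ extends
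to $z|U_p$. So $\delta u$ comes from the relative group in \eqref{two}, and
$\delta(\gamma_*u)=\gamma_*\delta u=0$. Thus $\gamma_*u$ is the restriction of a
rational class $u'$ on $V_{p+1}^\circ|U_p$.

\smallskip
Both $\res u'$ and $z_{p+1}|U_p$ are global sections of one local system on the
connected space $U_p$, namely the cohomology of the fibres in degree $2r_{p+1}$
with supports in $Z_{p+1}$. They agree on $U_{p-1}\ne\emptyset$, so they are
equal. With (a), this proves $(*_{p+1})$.

Finally, apply (a) with $p=n+1$. It gives a Hodge class on the whole of
$V_{n+2}^\circ$ with residue $z_{n+2}$.
\end{proof}

\section{Producing nonzero classes with zero invariant}

We now prove Theorem \ref{ker}. Put $n=\nu-1\ge1$. By hypothesis there are
$\Gamma$, $S$ and $\xi$ such that the class of $\xi$ has a nonzero component in
$H^1(\Gamma_\CC,\CC)\otimes H^n(S,\CC)\otimes H^{r-\nu,r}(X)$. As the class has
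type $(r,r)$, this component lies in
\begin{equation}\label{comp}
H^{1,0}(\Gamma_\CC)\otimes H^{n,0}(S)\otimes H^{r-\nu,r}(X).
\end{equation}
In particular $\dim S\ge n$. By the weak Lefschetz theorem, the component stays
nonzero on a smooth linear section of $S$ of dimension $n$. We may therefore
assume that $\dim S=n$.

By $C(X)$, some cycle $\pi$ represents the K\"unneth projector onto
$H^{2r-\nu}(X)$. Replacing $\xi$ by $\pi^\nu\circ\xi$ does not change the
component in \eqref{comp}. By Lemma \ref{power} we may thus assume that
\begin{equation}\label{inF}
\xi_*\CH_0(\Gamma_\CC\times S)\subset F_B^\nu\CH^r(X).
\end{equation}

Regarded as a correspondence from $\Gamma_\CC$ to $S\times X$, the cycle $\xi$
induces, after K\"unneth projection, a morphism of Hodge structures of weight
$-1$,
\[
H^1(\Gamma_\CC)(1)\longrightarrow H^n(S)\otimes H^{2r-\nu}(X)(r).
\]
Polarizable Hodge structures are semisimple. We can therefore choose simple
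direct summands $A$ of $H^1(\Gamma_\CC)(1)$ and $H$ of $H^{2r-\nu}(X)$ such that
the induced morphism
\[
\theta:A\longrightarrow H^n(S)\otimes H(r)
\]
has a nonzero projection to $H^n(S,\CC)\otimes H^{r-\nu,r}$. By \eqref{comp},
this projection takes values in $H^{n,0}(S)\otimes H^{r-\nu,r}$.

\begin{lemma}\label{inj}
For every smooth variety $U$ with a dominant morphism to $S$, the map
$J(A)\to J(H^n(U)\otimes H(r))$ induced by $\theta$ is injective.
\end{lemma}

\begin{proof}
By Lemma \ref{forms}, the morphism $A\to H^n(U)\otimes H(r)$ is nonzero. It is
injective because $A$ is simple. By the long exact sequence of $\Ext$ groups, it
suffices to show that its cokernel has no nonzero Hodge class.

Since $A$ has weight $-1$, such a class would give a nonzero Hodge class in
$G\otimes H(r)$, where $G=\Gr^W_{n+1}H^n(U)$. This is a nonzero morphism
$G^\vee(-r)\to H$, which is onto because $H$ is simple. Every Hodge type
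$(p,q)$ of $G^\vee(-r)$ has $p\ge r-n$, by \S1(iii). But $H$ contains the type
$(r-n-1,r)$, a contradiction.
\end{proof}

\begin{lemma}\label{point}
There is a divisor $a$ of degree zero on $\Gamma$, defined over $\Qb$, such that
$\AJ(a)$ is a nonzero element of $J(A)$.
\end{lemma}

\begin{proof}
We have $J(A)=B(\CC)\otimes\QQ$ for a nonzero abelian subvariety
$B\subset\Pic^0(\Gamma_\CC)$. Being the Zariski closure of its torsion points,
$B$ is defined over a number field $K$. Let $K_v$ be a nonarchimedean completion
of $K$. The Lie group $B(K_v)$ has a torsion-free open subgroup. Choose \'etale
coordinates over $K$ centred at the origin, and give them small nonzero values
in $K$. The inverse function theorem yields a nonzero point of that subgroup
which is algebraic over $K$. So $B(\Qb)$ contains a point $a$ of infinite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ker}]
Take $a$ as in Lemma \ref{point}, and put
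$\zeta=\xi_*a\in\CH^r(S\times X)$. This class is homologically trivial. For
every $s\in S(\CC)$, the class $\zeta(s)=\xi_*(a\times s)$ lies in $F_B^\nu$ by
\eqref{inF}, and $\phi_X^{r,\nu}(\zeta(s))=0$ by Lemma \ref{vanish}. It remains
to show that the $\zeta(s)$ take uncountably many values modulo $F_B^{\nu+1}$.

Suppose instead that every value is attained on a countable set
$\Sigma\subset S(\CC)$. Choose a countable algebraically closed field $k$ over
which $S$, $X$, $\zeta$ and the points of $\Sigma$ are defined, and let $s$ be
$k$-generic. Then $\zeta(s)-\zeta(s_0)\in F_B^{\nu+1}$ for some $s_0\in\Sigma$.
The class
\[
\zeta'=\zeta-S\times\zeta(s_0)
\]
is defined over $k$, and $\zeta'(s)\in F_B^{n+2}\CH^r(X)$. By Lemma
\ref{spread} and Proposition \ref{key}, there is a smooth variety $U$
dominating $S$ such that the pull-back $\zeta'_U$ to $U\times X$ is
Abel--Jacobi trivial.

Now consider the component of $\AJ(\zeta'_U)$ in $J(H^n(U)\otimes H(r))$. The
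term $U\times\zeta(s_0)$ contributes nothing, because its Abel--Jacobi class lies
in $J(H^0(U)\otimes H^{2r-1}(X)(r))$ and $n\ge1$. Since
$\AJ(\zeta)=\xi_*\AJ(a)$, the component is the image of $\AJ(a)$ under the map
of Lemma \ref{inj}. It is therefore nonzero, a contradiction.
\end{proof}

\end{document}
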